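\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}

\title[The complexity bound for rank-one subshifts]{A short proof of the sharp word complexity bound for rank-one subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Creutz's theorem that the subshift associated to a rank-one transformation other than an odometer has word complexity $p$ satisfying $\limsup\,(p(q)-1.5q)=\infty$. One lemma, applied twice, replaces the original case analysis, and the measure need not be finite.

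The same lemma bounds the complexity of Creutz's examples, which we show are weakly mixing for all values of their parameters. Hence for any $f(q)\to\infty$ there is a weakly mixing rank-one subshift with $p(q)<1.5q+f(q)$ for all large $q$ and $p(q)<q+f(q)$ infinitely often.
\end{abstract}

\maketitle

\section*{Introduction}

The word complexity $p(q)$ of a subshift counts the words of length $q$ that occur in it. Morse and Hedlund \cite{MH38,MH40} proved that $p(q)\ge q+1$ for every infinite subshift, and that the Sturmian subshifts attain this bound. These code irrational rotations, so one may ask how much more complexity is needed for weak mixing.

Ferenczi \cite{Fer95} found a weakly mixing rank-one subshift with $\limsup p(q)/q=5/3$. Creutz \cite{Cre24} lowered this to $1.5+\epsilon$ and proved that no rank-one construction, odometers aside, goes below $1.5$. Our main purpose is a short proof of that lower bound, which is Theorem C of \cite{Cre24} (we use the numbering of the arXiv version).

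\begin{maintheorem}[Theorem \ref{mainreal}]\label{A}
If a rank-one transformation, of finite or infinite measure, is not an odometer, then its subshift satisfies
\[
\limsup\,(p(q)-1.5q)=\infty\qquad\text{and}\qquad \liminf\,(p(q)-q)=\infty .
\]
\end{maintheorem}

The proof in \cite{Cre24}, which assumes finite measure, normalizes the spacer sequence and then treats the possible shapes of one stage of the construction in some twenty lemmas. We know of no other proof. The same threshold occurs in the work of Ormes and Pavlov \cite{OP19} on sequences that are not uniformly recurrent. Creutz and Pavlov later proved that infinite minimal subshifts with $\limsup p(q)/q<1.5$ have discrete spectrum \cite{CPslope}, and they built a weakly mixing subshift, not of rank one, with $p(q)-1.5q\to-\infty$ \cite{CP23}. Thus Theorem \ref{A} depends on the rank-one structure, even for weakly mixing subshifts.

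We also give a short proof that Theorem \ref{A} is sharp.

\begin{maintheorem}[Theorem \ref{sharp}]\label{B}
For every $f(q)\to\infty$ there is a weakly mixing rank-one transformation on a probability space whose subshift satisfies $p(q)<1.5q+f(q)$ for all large $q$, $p(q)<q+f(q)$ for infinitely many $q$, and $\limsup p(q)/q=1.5$.
\end{maintheorem}

This contains Theorems A, B and D of \cite{Cre24}, which give weak mixing with $\limsup p(q)/q<1.5+\epsilon$ and total ergodicity with the bound $1.5q+f(q)$. The examples are Creutz's; what is added is that all of them are weakly mixing. The contrary was suspected in \cite[Section 5]{Cre24}, and the introduction of \cite{Cre26} describes the bound $1.5$ as unattainable by weakly mixing rank-one subshifts. By Theorems \ref{A} and \ref{B}, this is so for the bound $1.5q+O(1)$ but not for the slope $1.5$.

Here is the idea of the proof of Theorem \ref{A}. After an easy reduction, the subshift consists of copies of a long block separated by gaps of two kinds. Group the copies into runs by cutting at every gap of one kind. A much longer block begins with a run of $i$ copies and ends with a run of $j$ copies. Two such long blocks can be joined by either gap, so runs of $i$, $j$ and $i+j$ copies all occur. If there are three different run lengths, two right-special words give the bound at once. Otherwise the run lengths are $m$ and $2m$, and the shorter run is itself a block. If this happens again for the new block, the two scales together give the bound.

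Several ingredients come from earlier work. The count of right-special words, the reduction to two spacer values and the form of the inequality in Theorem \ref{two} are from \cite{Cre24}. Right-special words made from a shortest run occur in individual cases there, and in \cite{CP23}. Considering all the words from which a rank-one word is built follows Gao and Hill \cite{GH16}. The simplification comes from the relation among $i$, $j$ and $i+j$, together with the passage to a new block. In Section \ref{S4} we pair an upper bound for $p$ at special lengths with a lower bound on its increments, as Sell \cite{Sel20} does for simple Toeplitz subshifts. Section \ref{S5} adapts Chacon's eigenvalue argument \cite{Cha69}.

Sections \ref{S2} and \ref{S3} prove Theorem \ref{A} and use no outside results. Sections \ref{S4} and \ref{S5} are needed only for Theorem \ref{B}.

\section{Definitions and preliminaries}\label{S1}

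\subsection{Symbolic dynamics}

A \textbf{subshift} is a closed shift-invariant set $X\subseteq\{0,1\}^{\mathbb Z}$. Its \textbf{language} $\cL$ is the set of finite words occurring in its points, and $p(q)$ is the number of words of length $q$ in $\cL$. We write $|w|$ for the length of $w$.

A word $w$ is \textbf{right-special} if $w0,w1\in\cL$. Suffixes of right-special words are right-special. Since every word of $\cL$ extends to the right, there are exactly $p(\ell+1)-p(\ell)$ right-special words of length $\ell$.

\begin{definition}
A length $\ell$ is \textbf{double} if there are at least two right-special words of length $\ell$.
\end{definition}

If two right-special words of length at least $b$ have different suffixes of length $a+1$, then every length in $(a,b]$ is double. All our double lengths are found this way.

Suppose that there are right-special words of every length, and define the \textbf{excess}
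\[
E(q)=p(q+1)-q-2=\sum_{\ell=1}^{q}\bigl(p(\ell+1)-p(\ell)-1\bigr).
\]
Then $E$ is nonnegative and nondecreasing, and for $a\le b$,
\begin{equation}\label{count}
E(b)\ge E(a)+\#\{\text{double lengths in }(a,b]\}.
\end{equation}

\subsection{Rank-one transformations}

Fix integers $r_n\ge1$ and $s_{n,i}\ge0$ for $n\ge1$ and $0\le i\le r_n$. The column $C_1$ is a single interval. To form $C_{n+1}$, cut $C_n$ into $r_n+1$ subcolumns of equal width, put $s_{n,i}$ new levels (\textbf{spacers}) on the $i$th, and stack the subcolumns in order. The \textbf{rank-one transformation} $T$ moves each point one level up. It preserves Lebesgue measure $\mu$ on the union of the columns. It is an \textbf{odometer} if, up to isomorphism, it has such a construction with no spacers after some stage.

Section \ref{S5} uses the following standard facts, valid when $\mu$ is finite (see \cite{Fer97,Sil08}). The map $T$ is ergodic. Every $\phi\in L^2(\mu)$ is the $L^2$ limit of a sequence $\phi_n$ with $\phi_n$ constant on each level of $C_n$. An ergodic transformation is weakly mixing if and only if its only eigenvalue is $1$.

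\subsection{Symbolic models}

The columns are coded by the words
\[
B_1=0,\qquad B_{n+1}=B_n1^{s_{n,0}}B_n1^{s_{n,1}}\cdots B_n1^{s_{n,r_n}} .
\]
The \textbf{subshift of $T$} consists of the bi-infinite sequences all of whose subwords occur in some $B_n$. Let $x$ be the right-infinite word having every $B_n$ as a prefix. Each subword of $x$ occurs in $x$ infinitely often, so $\cL$ is exactly the set of subwords of $x$.

\section{Spacer values of rank-one subshifts}\label{S2}

Write $B_n=v_n1^{t_n}$, where $v_n$ begins and ends with $0$. Then $t_{n+1}=t_n+s_{n,r_n}$ and
\[
v_{n+1}=v_n1^{t_n+s_{n,0}}v_n\cdots v_n1^{t_n+s_{n,r_n-1}}v_n .
\]
So for every $n$ we have $x=v_n1^{a_1}v_n1^{a_2}\cdots$, where the exponents form the set
\[
G_n=\{t_j+s_{j,i}: j\ge n,\ 0\le i<r_j\}.
\]
Each element of $G_n$ occurs as an exponent infinitely often, and $G_{n+1}\subseteq G_n$. If $|G_n|\ge2$, then $v_n1^{\min G_n}$ is right-special. Hence if $|G_n|\ge 2$ for all $n$, there are right-special words of every length and \eqref{count} is available.

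\subsection{One value}

\begin{lemma}\label{one}
If $|G_n|=1$ for some $n$, then $T$ is an odometer.
\end{lemma}

\begin{proof}
Let $G_n=\{c\}$. The nondecreasing sequence $t_j$ is bounded by $c$, so it equals some $t$ for all $j\ge J$, where we take $J\ge n$. For these $j$ we have $s_{j,r_j}=0$ and $s_{j,i}=c-t$ for $i<r_j$. Thus almost every point leaving the top of $C_J$ crosses exactly $c-t$ spacers and then enters the base of $C_J$. Regard these spacers as $c-t$ further levels of $C_J$. The later stages then cut and stack this column without spacers.
\end{proof}

\subsection{Three or more values}

\begin{proposition}\label{three}
If $|G_n|\ge3$ for all $n$, then $\limsup\,(E(q)-q/2)=\infty$.
\end{proposition}

\begin{proof}
Let $a<b$ be the two least elements of $G_n$. Every copy of $v_n$ after the first is preceded by $1^a$, so $1^av_n1^k0\in\cL$ for all $k\in G_n$. Since $G_n$ has an element larger than $b$, both $1^av_n1^a$ and $1^av_n1^b$ are right-special. They end in $01^a$ and $1^{a+1}$ respectively. So with $q=2a+|v_n|$, every length in $(a,q]$ is double, and $E(q)\ge q-a=q/2+|v_n|/2$. Now let $n\to\infty$.
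\end{proof}

\section{Subshifts with two spacer values}\label{S3}

As the sets $G_n$ decrease, the remaining case is that there are $c\ge0$, $d\ge1$ and $N$ with $G_n=\{c,c+d\}$ for all $n\ge N$. In this case put $V_n=v_n1^c$.

\begin{theorem}\label{two}
Suppose $G_n=\{c,c+d\}$ for all $n\ge N$. For each $n\ge N$ there is $q\ge|V_n|$ such that
\[
E(q)\ge q/2+E(|V_n|)-2c .
\]
\end{theorem}

We first deduce the main result.

\begin{theorem}\label{mainreal}
If a rank-one transformation is not an odometer, then its subshift satisfies $\limsup\,(p(q)-1.5q)=\infty$ and $\liminf\,(p(q)-q)=\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{one}, either Proposition \ref{three} or Theorem \ref{two} applies. In the second case the inequality of Theorem \ref{two} shows that $E$ is unbounded. As $E$ is nondecreasing, $E(|V_n|)\to\infty$, and the same inequality now gives $\limsup\,(E(q)-q/2)=\infty$. So in both cases $\limsup\,(E(q)-q/2)=\infty$, and therefore also $E(q)\to\infty$. Since $p(q+1)=q+2+E(q)$, these are the two assertions.
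\end{proof}

\subsection{Blocks and runs}

We call the empty word and $1^d$ the two \textbf{gaps}. A word is \textbf{built from} $A$ if it has the form $Ag_1Ag_2\cdots g_rA$, or $Ag_1Ag_2\cdots$ if it is infinite, where each $g_i$ is a gap. For $n\ge N$, both $V_{n+1}$ and $x$ are built from $V_n$, and each of the two gaps occurs infinitely often between the copies of $V_n$ in $x$.

\begin{definition}
A \textbf{block} is a word $A$ such that $V_n$ is built from $A$ for all large $n$.
\end{definition}

Each $V_n$ with $n\ge N$ is a block. A block $A$ is a prefix and a suffix of $V_n$ for large $n$, so it begins with $0$ and ends with $01^c$. Consequently, if $g$ and $g'$ are the two gaps and $W$ is any word, then:
\begin{itemize}
\item[(R)] if $WgA$ and $Wg'A$ are in $\cL$, then $W$ is right-special;
\item[(S)] $AgW$ and $Ag'W$ have different suffixes of length $|W|+c+1$.
\end{itemize}

Fix a block $A$. The word $x$ is built from $A$, and in only one way because $A$ begins with $0$. This decomposition therefore refines the decomposition into copies of $V_n$ for every large $n$. Let $g$ be its first gap and let $g'$ be the other gap. The \textbf{run} of $k$ copies is
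\[
W_k=(Ag)^{k-1}A .
\]
Cutting $x$ at each gap $g'$ gives
\begin{equation}\label{runs}
x=W_{k_1}\,g'\,W_{k_2}\,g'\,W_{k_3}\,g'\cdots,\qquad k_1\ge2 .
\end{equation}
Let $K=\{k_i:i\ge2\}$ and $m=\min K$.

\begin{lemma}\label{key}
Let $h=|A|$ and $h'=|W_m|\ge h$.
\begin{enumerate}
\item[(i)] If $|K|\ge3$, then every length in $(h'+c,\,2h']$ is double.
\item[(ii)] If $|K|\le2$, then $K=\{m,2m\}$, the word $W_m$ is a block, $h'\ge2h$, and every length in $(h'+c,\,2h'-h]$ is double.
\end{enumerate}
\end{lemma}

\begin{proof}
For each large $n$, the prefix $V_n$ of $x$ is built from $A$ and is longer than $W_{k_1}g'$. So, for some $j\ge1$,
\begin{equation}\label{ends}
V_n=W_{k_1}\,g'\cdots g'\,W_j .
\end{equation}
Both $V_ng'V_n$ and $V_ngV_n$ occur in the decomposition of $x$ into copies of $V_n$. Around the central gap, the first reads $g'W_jg'W_{k_1}g'$ and the second reads $g'W_{j+k_1}g'$. Hence
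\begin{equation}\label{sum}
k_1,\ \ j,\ \ k_1+j\ \in K .
\end{equation}
In particular every run in \eqref{runs}, including the first, ends with $W_m$. Thus $W_mg'W_kg'A\in\cL$ for all $k\in K$. If $k<k'$, then $W_{k'}$ begins with $W_kgA$. So (R) shows that
\begin{equation}\label{special}
W_mg'W_k\ \text{ is right-special whenever $k\in K$ is not the largest element of $K$.}
\end{equation}
By \eqref{sum}, this applies to $k=m$. The right-special word $W_mg'W_m$ has length at least $2h'$ and ends with $Ag'W_m$. By (S), it now suffices to find a long enough right-special word ending with $AgW_m$.

(i) Let $k$ be the second smallest element of $K$. Then $W_mg'W_k$ is right-special by \eqref{special}, has length at least $2h'$, and ends with $AgW_m$.

(ii) Here \eqref{sum} forces $j=k_1=m\ge2$ and $K=\{m,2m\}$, so $h'\ge2h$. Every run in \eqref{ends} is $W_m$ or $W_{2m}=W_mgW_m$. This holds for all large $n$, so $W_m$ is a block. The word $W_{2m}g'A\in\cL$ begins with $W_{2m-1}gA$ and ends with $W_{2m-1}g'A$, so $W_{2m-1}$ is right-special by (R). It has length $2h'-h$, and it ends with $AgW_m$ because $2m-1>m$.
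\end{proof}

\subsection{Proof of Theorem \ref{two}}

\begin{proof}
Apply Lemma \ref{key} to the block $V_n$, of length $h$, obtaining $h'$. In case (i), take $q=2h'$; then \eqref{count} gives $E(q)\ge E(h)+q/2-c$.

In case (ii), apply the lemma again to the new block of length $h'\ge 2h$, obtaining $h''$. If (i) now holds, take $q=2h''$ in the same way. Otherwise take $q=2h''-h'$. The intervals
\[
(h'+c,\ 2h'-h]\qquad\text{and}\qquad(h''+c,\ q]
\]
lie in $(h,q]$, consist of double lengths, and are disjoint because $h''\ge2h'$. By \eqref{count} and $h\le h'/2$,
\[
E(q)-E(h)\ge(h'-h-c)+(h''-h'-c)=h''-h-2c\ge q/2-2c .\qedhere
\]
\end{proof}

\section{Rank-one subshifts of low complexity}\label{S4}

The examples are those in which case (ii) of Lemma \ref{key} occurs at every stage.

\begin{definition}\label{examples}
Let $m_n\ge2$ be integers, and let $e_n=1$ for odd $n$ and $e_n=0$ for even $n$. Set
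\[
B_1=0,\qquad B_{n+1}=(B_n1^{e_n})^{m_n-1}B_n,\qquad h_n=|B_n| .
\]
\end{definition}

Taking two stages at a time recovers \cite[Definition 4.1]{Cre24}, whose parameters are $\gamma_n=m_{2n-1}-1$ and $L_n=m_{2n}$. Here $G_n=\{0,1\}$ for all $n$, so Section \ref{S3} applies with $c=0$, $d=1$ and $V_n=B_n$.

\begin{proposition}\label{upper}
For these subshifts, $p(h_{n+1})\le h_{n+1}+h_n$, and $p(q)\le1.5q+h_n/2$ whenever $h_{n+1}\le q\le h_{n+2}$.
\end{proposition}

\begin{proof}
Every word in $\cL$ of length $h_{n+1}+1$ occurs in $B_{n+1}1^{e_n}B_{n+1}$ or in $B_{n+1}1^{e_{n+1}}B_{n+1}$. The first of these has period $h_n+e_n$ and the second has period $h_{n+1}+e_{n+1}$. A word of period $P$ has at most $P$ subwords of any given length. So $p(h_{n+1}+1)\le h_n+h_{n+1}+1$, that is,
\begin{equation}\label{Ebound}
E(h_{n+1})\le h_n-1 .
\end{equation}

Now consider the block $A=B_n$, for which $g=1^{e_n}$, $g'=1^{e_{n+1}}$ and $W_{m_n}=B_{n+1}$. Of any two consecutive gaps between copies of $B_{n+1}$ in $x$, at least one lies inside a copy of $B_{n+2}$ and so equals $g'$. Hence $K\subseteq\{m_n,2m_n\}$. By Lemma \ref{key}(ii), every length in $(h_{n+1},b]$ is double, where $b=2h_{n+1}-h_n\le h_{n+2}$. For $h_{n+1}\le q\le h_{n+2}$, \eqref{count} and \eqref{Ebound} give
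\[
E(q)\le E(h_{n+2})-\max(b-q,0)\le h_{n+1}-1-\frac{b-q}{2}=\frac{q+h_n}{2}-1 .
\]
As $p(q)\le q+1+E(q)$, this estimate and \eqref{Ebound} yield the two bounds.
\end{proof}

\section{Weak mixing of the examples}\label{S5}

\begin{theorem}\label{wm}
For every sequence $m_n\ge2$, the transformation given by Definition \ref{examples} has finite measure and is weakly mixing.
\end{theorem}

\begin{proof}
We have $\mu(C_{n+1})/\mu(C_n)=h_{n+1}/(m_nh_n)\le1+1/h_n\le1+2^{1-n}$, so the measure is finite. Normalize it to be a probability. Put $\ell_n=h_n+e_n$. Since $h_{n+1}=m_n\ell_n-e_n$,
\begin{equation}\label{pm}
\ell_{n+1}=m_n\ell_n\pm1 .
\end{equation}

Let $\phi\circ T=\lambda\phi$ with $\phi\in L^2(\mu)$ nonzero. By ergodicity we may assume $|\phi|=1$. Choose $\phi_n\to\phi$ in $L^2$ with $\phi_n$ constant on each level of $C_n$. For an integer $0\le k\le m_n/2$, let $F$ be the union of the first $m_n-k$ subcolumns of $C_n$. Then $\mu(F)\ge\mu(C_1)/2$, and $T^{k\ell_n}$ sends each point of $F$ into its own level of $C_n$. So $\phi_n\circ T^{k\ell_n}=\phi_n$ on $F$, and
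\[
|\lambda^{k\ell_n}-1|\,\mu(F)^{1/2}=\|(\phi\circ T^{k\ell_n}-\phi)\mathbf 1_F\|_2\le2\|\phi-\phi_n\|_2 .
\]
Therefore $\delta_n=\max_{0\le k\le m_n/2}|\lambda^{k\ell_n}-1|$ tends to $0$.

The integer $m_n$ is a sum of three integers in $[0,m_n/2]$, so $|\lambda^{m_n\ell_n}-1|\le3\delta_n$. Taking $k=1$ at stage $n+1$ gives $|\lambda^{\ell_{n+1}}-1|\le\delta_{n+1}$. By \eqref{pm},
\[
|\lambda-1|=|\lambda^{\ell_{n+1}}-\lambda^{m_n\ell_n}|\le\delta_{n+1}+3\delta_n\to0 .
\]
Hence $\lambda=1$.
\end{proof}

\begin{theorem}\label{sharp}
For every $f(q)\to\infty$ there is a weakly mixing rank-one transformation on a probability space whose subshift satisfies $p(q)<1.5q+f(q)$ for all large $q$, $p(q)<q+f(q)$ for infinitely many $q$, and $\limsup p(q)/q=1.5$.
\end{theorem}

\begin{proof}
Replacing $f(q)$ by $\min(f(q),\sqrt q)$, we may assume $f(q)\le\sqrt q$. Given $h_n$, choose $m_n\ge2$ so large that $f(q)>h_n$ for all $q\ge m_n$. Since $h_{n+1}\ge m_n$, Proposition \ref{upper} gives $p(q)<1.5q+f(q)$ for all $q\ge h_2$, and $p(h_{n+1})<h_{n+1}+f(h_{n+1})$ for all $n$. The transformation is weakly mixing by Theorem \ref{wm}. In particular it is not an odometer, so Theorem \ref{mainreal} and the upper bound together give $\limsup p(q)/q=1.5$.
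\end{proof}

\section{Other complexities}

For constant $m_n=m$, Proposition \ref{upper} gives
\[
\liminf\frac{p(q)}{q}\le1+\frac1m\qquad\text{and}\qquad\limsup\frac{p(q)}{q}\le\frac32+\frac1{2m}.
\]
For large $m$ these are the subshifts of \cite[Theorem E]{Cre24}, so its complexity bounds and weak mixing also follow from the above. That theorem further asserts minimal self-joinings. This is deduced there from a theorem of Ryzhikov, and we do not reprove it.

\begin{thebibliography}{99}

\bibitem{Cha69} R.~V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem{Cre24} D.~Creutz, \emph{Word complexity of (measure-theoretically) weakly mixing rank-one subshifts}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1330--1366; arXiv:2205.08691.

\bibitem{Cre26} D.~Creutz, \emph{Word complexity cutoffs for mixing properties of subshifts}, arXiv:2611.19805.

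\bibitem{CP23} D.~Creutz and R.~Pavlov, \emph{Low complexity subshifts have discrete spectrum}, Forum Math. Sigma \textbf{11} (2023); arXiv:2302.10336.

\bibitem{CPslope} D.~Creutz and R.~Pavlov, \emph{On minimal subshifts of linear word complexity with slope less than $3/2$}, arXiv:2308.14901.

\bibitem{Fer95} S.~Ferenczi, \emph{Les transformations de Chacon: combinatoire, structure g\'eom\'etrique, lien avec les syst\`emes de complexit\'e $2n+1$}, Bull. Soc. Math. France \textbf{123} (1995), 271--292.

\bibitem{Fer97} S.~Ferenczi, \emph{Systems of finite rank}, Colloq. Math. \textbf{73} (1997), 35--65.

\bibitem{GH16} S.~Gao and A.~Hill, \emph{Bounded rank-1 transformations}, J. Anal. Math. \textbf{129} (2016), 341--365; arXiv:1309.1855.

\bibitem{MH38} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{MH40} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. \textbf{62} (1940), 1--42.

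\bibitem{OP19} N.~Ormes and R.~Pavlov, \emph{On the complexity function for sequences which are not uniformly recurrent}, Contemp. Math. \textbf{736} (2019), 125--137.

\bibitem{Sel20} D.~Sell, \emph{Combinatorics of one-dimensional simple Toeplitz subshifts}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1801.08778.

\bibitem{Sil08} C.~E. Silva, \emph{Invitation to Ergodic Theory}, Student Mathematical Library \textbf{42}, American Mathematical Society, 2008.

\end{thebibliography}

\end{document}
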